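\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\D}{\mathrm D}

\title{Pinwheel Scheduling Without a Computer:\\
Density $7/9$ in General, and $5/6$ for Long Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pinwheel instance asks for a schedule, with one task per day, in which
task $i$ recurs within every $a_i$ days.  Kawamura proved that a schedule
exists whenever the density $\sum_i 1/a_i$ is at most $5/6$.  The known
proofs rest on thousands of schedules found by computer.  This note looks
for a proof that can be checked by hand, and \emph{falls short of the full
theorem}.  It gives short, self-contained proofs of two weaker statements:
density $7/9$ suffices for every instance, and the full bound $5/6$ suffices
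when all periods are at least $30$.  The first improves the bound $3/4$ of
Fishburn and Lagarias, the best general bound before the computer-assisted
proofs.
\end{abstract}

\section{Introduction}

Suppose that a machine does one job a day and has to look after $k$ recurring
tasks, none of which may be neglected for too long.  In \emph{pinwheel
scheduling}~\cite{HMRTV89}, an instance is a sequence $A=(a_1,\dots,a_k)$ of
positive integers $a_1\le\dots\le a_k$, the \emph{periods}.  It is
\emph{schedulable} if there are disjoint sets $S_1,\dots,S_k\subseteq\Zset$
such that $S_i$ meets every block of $a_i$ consecutive days.  For example,
$(4,4,6,6,6)$ is schedulable: two tasks take turns on the even days, and three
on the odd days.

Task $i$ uses at least a fraction $1/a_i$ of the days, so a schedulable
instance has \emph{density}
\[
  \D(A)=\sum_{i=1}^k\frac1{a_i}
\]
at most $1$.  In the other direction, density $1/2$ was shown to be sufficient
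in~\cite{HMRTV89}.  Chan and Chin raised this to $2/3$ and
$7/10$~\cite{CC93,CC92}, and Fishburn and Lagarias to $3/4$~\cite{FL02}.  No
constant above $5/6$ works, because $(2,3,N)$ is never schedulable.
Kawamura~\cite{Kaw26} proved the conjecture of Chan and Chin that $5/6$ does
work, by a reduction to finitely many instances and about $60\,000$ computer
searches.  The simplest proof I know is that of Fujiwara, Gutowski, Ouchi and
Wolff~\cite{FGOW26}.  It also covers real periods, and it uses $14\,287$
schedules and nine calls to an SMT solver.  As Kanellopoulos~\cite{Kan26}
remarks, no proof without a computer is known.

My aim was a simpler proof of Kawamura's theorem.  \textbf{I have not obtained
one at full strength.}  The best general statement that I can prove by hand is
the following.

\begin{theorem}\label{thm:main}
Every instance of density at most $7/9$ is schedulable.
\end{theorem}

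The proof takes about three pages.  Its only building blocks are round robins
and the interleaving of two evenly spaced sequences.  Since
$\frac{14}{15}\cdot\frac56=\frac79$, it gives Kawamura's theorem up to a
stretch of the periods: if $\D(A)\le5/6$, then
$(\lceil\frac{15}{14}a_i\rceil)_i$ is schedulable.

\subsection*{Further Results}

Interleaving three sequences instead of two gives the true constant, provided
that no period is short.

\begin{theorem}\label{thm:long}
An instance $A$ is schedulable if $\D(A)\le\frac89-\frac5{3a_1}$.  In
particular, it is schedulable if $\D(A)\le5/6$ and $a_1\ge30$.
\end{theorem}

The part of Kawamura's theorem that is \emph{not} proved here thus consists of
the instances with $7/9<\D(A)\le5/6$ and $a_1\le29$.  Among these, the case
$a_1=2$ was settled in~\cite{FL02}.

\subsection*{Related Work}

Most of the tools below are known; I reprove all that I use.  Fractional
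periods, and their behaviour under weakening and splitting, are due to
Kawamura~\cite{Kaw26}.  Folding comes from G\k{a}sieniec, Smith and
Wild~\cite{GSW22} and from~\cite{Kaw26}.  The quantity $\Phi$ that controls it
appears in~\cite{Kaw26}, and the idea of folding to a fixed number of tasks
while bounding $\Phi$ is taken from~\cite{FGOW26}.

For two sequences, Lemma~\ref{lem:interleave} is the Rayleigh--Beatty
partition, which Kawamura used to reprove the theorem of Holte et
al.~\cite{HRTV92} on two distinct periods.  Evenly spaced visits with generic
phases are also used in~\cite{KST18,Fet26}.  Removing a task and rescaling the
other periods is done for period~$2$ in~\cite{Kaw26}.  I recall that a
heuristic called inductive scheduling, due I believe to Jones and Modiano, does
the same for other periods.  Rounding periods to geometric progressions goes
back to~\cite{HMRTV89,CC93,CC92}, and averaging over a shift of the progression
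is a standard device.

Other bounds in terms of $a_1$ are known.  That of Kawamura, Kobayashi and
Kusano~\cite{KKK25}, as quoted in~\cite{Fet26}, is
$1-\frac{1+\ln2}{1+\sqrt{a_1}}-\frac3{2a_1}$, which reaches $5/6$ only for
$a_1>100$.  Fetik~\cite{Fet26} obtains $1-O((\log a_1)^3/a_1)$.  Both are
stronger than Theorem~\ref{thm:long} for large $a_1$.

What I believe to be new is the combination in Section~\ref{sec:main}.
Induction removes the periods below $5$, and folding then leaves at most seven
tasks whose rates, apart from the smallest, lie within a factor of two.  A few
linear inequalities finish the proof.

\subsection*{Organization of the paper}

Section~\ref{sec:fractional} sets up the tools.  Section~\ref{sec:main} reduces
Theorem~\ref{thm:main} to a lemma on six or seven tasks, which is proved in
Section~\ref{sec:small}.  Section~\ref{sec:long} proves
Theorem~\ref{thm:long}, and Section~\ref{sec:conclusion} shows where the method
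stops.

\section{Fractional Periods and Interleaving}\label{sec:fractional}

It is convenient to describe a task by its \emph{rate}, the reciprocal of its
period, and to allow any positive real rate.  Let
$S=\{\dots<s_{-1}<s_0<s_1<\cdots\}\subseteq\Zset$ be unbounded in both
directions.  We say that $S$ \emph{serves} the rate $x$ if
\[
  s_{j+n}-s_j\le\lceil n/x\rceil\qquad\text{for all $j\in\Zset$ and $n\ge1$.}
\]
A \emph{list} of rates is schedulable if its members are served by disjoint
sets, and its density $\D$ is the sum of its members.  For an integer $a$,
serving $1/a$ just means that all gaps are at most $a$.  So we may identify an
instance $(a_i)_i$ with the list $(1/a_i)_i$.  The word \emph{instance} will
always imply integer periods.

A set that serves $x$ also serves every smaller rate (\emph{weakening}).
Dealing its elements cyclically into $q$ sets gives $q$ sets that serve $x/q$
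(\emph{splitting}).  Starting from the instance $(1)$, repeated splitting shows
that the \emph{round robin} $(p,\dots,p)$ of $p$ tasks is schedulable, and so
are
\begin{equation}\label{eq:patterns}
  (2,4,4),\qquad(3,3,6,6),\qquad(3,6,6,6,6),\qquad(4,4,6,6,6).
\end{equation}
We shall need no other explicit schedules.

\begin{lemma}\label{lem:interleave}
Let $r\ge2$, and let $X_1,\dots,X_r>0$ have sum $1$.  Then $\Zset$ can be
partitioned into sets $S_1,\dots,S_r$, each unbounded in both directions, such
that any $n\ge1$ consecutive gaps of $S_g$ have total length less than
$n/X_g+r-1$.
\end{lemma}

\begin{proof}
Mark the real numbers $\varphi_g+j/X_g$, for $j\in\Zset$, with colour $g$.
Choose the phases $\varphi_g$ one after another so that no two marks coincide;
each choice has to avoid only countably many values.  Number all the marks from
left to right by consecutive integers, and let $S_g$ consist of the numbers
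given to colour $g$.

If $t$ is a mark of colour $g$, then $(t,t+n/X_g]$ contains exactly $n$ marks
of that colour, the last at its right end.  It contains fewer than
$nX_h/X_g+1$ marks of each other colour $h$.  The total is less than
$n/X_g+r-1$.
\end{proof}

An integer less than $w+1$ is at most $\lceil w\rceil$.  Hence for $r=2$ the
set $S_g$ serves $X_g$: two sets can share the days in any proportion without
loss.  We use this by running a separate schedule inside each of them.

A \emph{pattern} for a group of tasks with rates $x_i$ is an assignment of
integer periods $p_i$ to these tasks that forms a schedulable instance.  Its
\emph{cost} is $\max_i p_ix_i$.  The empty group has cost $0$.

\begin{lemma}\label{lem:two}
If a list can be divided into two groups that have patterns of total cost at
most $1$, then it is schedulable.
\end{lemma}

\begin{proof}
If one group is empty, apply weakening to the pattern of the other.  Otherwise
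choose $X_1,X_2$ with sum $1$ that are at least the respective costs, and take
$S_1,S_2$ from Lemma~\ref{lem:interleave}.  Run a schedule for the pattern of
group $g$ on the successive days of $S_g$.  Then $n$ consecutive gaps of a task
$i$ in this group span at most $np_i$ gaps of $S_g$, and so at most
$\lceil np_i/X_g\rceil\le\lceil n/x_i\rceil$ days.
\end{proof}

The last tool shortens a list.  For a list $Z$, let $\Phi(Z)$ be the sum of all
its rates except one smallest rate.  If $x\ge y$ are the two smallest rates, to
\emph{fold} $Z$ is to replace them by the single rate $2x$.

\begin{lemma}\label{lem:fold}
Let $Z'$ arise from $Z$ by folding $x\ge y$.  Then $\D(Z')=\Phi(Z)+x$ and
$\Phi(Z')\le\Phi(Z)$.  If $Z'$ is schedulable, then so is $Z$.
\end{lemma}

\begin{proof}
We have $\D(Z')=\D(Z)-y+x=\Phi(Z)+x$, and every rate of $Z'$ is at least $x$.
This gives the first two claims.  For the third, split $2x$ into $x,x$ and
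weaken one copy to $y$.
\end{proof}

\section{Proof of the $7/9$ Bound}\label{sec:main}

Suppose that Theorem~\ref{thm:main} is false, and let $A$ be a counterexample
with as few tasks as possible.  It has at least two tasks, and none of period
$1$.  We first use minimality to rule out the other short periods.

\begin{lemma}\label{lem:short}
Every period of $A$ is at least $5$.
\end{lemma}

\begin{proof}
Let $0<\alpha<1$, and let $G$ be a nonempty group of tasks of $A$ that has a
pattern of cost at most $1-\alpha$.  Let $b$ range over the periods of the
tasks outside $G$, and suppose that every $\lfloor\alpha b\rfloor$ is positive.
We claim that
\begin{equation}\label{eq:rest}
  \sum_b\frac1{\lfloor\alpha b\rfloor}>\frac79 .
\end{equation}
Otherwise the periods $\lfloor\alpha b\rfloor$ form a schedulable instance, by
the minimality of $A$.  This instance is a pattern of cost at most $\alpha$ for
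the tasks outside $G$, and Lemma~\ref{lem:two} schedules $A$.

If the tasks outside $G$ have density at most $\delta$ and all satisfy
$b/\lfloor\alpha b\rfloor\le\rho$, then the sum in~\eqref{eq:rest} is at most
$\rho\delta$.  In each row of the following table $\rho\delta\le7/9$.  Reading
from the top, we conclude that $A$ contains none of the listed groups.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{clccccc}
\toprule
row & periods in $G$ & $\alpha$ & $\delta$ & other periods & $\rho$ & $\rho\delta$\\
\midrule
1 & $(2)$, $(4,4)$ or $(4,9,9)$   & $1/2$ & $11/36$  & $b\ge4$ & $5/2$  & $55/72$\\
2 & $(3,3)$, $(3,4)$ or $(4,6,6)$ & $1/3$ & $7/36$   & $b\ge6$ & $4$    & $7/9$\\
3 & $(3)$                         & $2/3$ & $4/9$    & $b\ge5$ & $7/4$  & $7/9$\\
4 & $(4,5,5)$                     & $1/4$ & $23/180$ & $b\ge8$ & $11/2$ & $253/360$\\
5 & $(4,5)$                       & $1/2$ & $59/180$ & $b\ge6$ & $7/3$  & $413/540$\\
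\bottomrule
\end{tabular}
\end{center}
The entries are checked as follows.
\begin{itemize}
\item The pattern for $G$ is $(2,4,4)$ for the groups $(4,9,9)$ and $(4,6,6)$,
and the round robin for the others.  In all cases $\delta\ge7/9-\D(G)$.
\item The lower bound on $b$ follows from $1/b\le\delta$ in rows 1, 2 and 4,
and from the earlier rows in rows 3 and 5.
\item For $\alpha=p/q$ we have $b/\lfloor\alpha b\rfloor\le qb/(pb-q+1)$.  This
bound decreases with $b$, and in the five rows it equals $\rho$ at
$b=5,8,7,11,7$, respectively.  The at most three smaller values of $b$ in each
row are checked directly.
\end{itemize}

It remains to exclude $a_1=4$.  In that case the table shows that all other
periods are at least $6$, and that $6$ and $9$ each occur at most once.  Take
$G=(4)$ and $\alpha=3/4$, so that the other tasks have density at most $19/36$.
The ratio $b/\lfloor3b/4\rfloor$ is at most $13/9$ for $b\ge13$, by the bound
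above, and also for $b=7,8,10,11,12$.  For $b=6$ and $b=9$ it is
$\frac32=\frac{13}9+\frac1{18}$.  So the sum in~\eqref{eq:rest} is at most
\[
  \frac{13}9\cdot\frac{19}{36}+\frac1{18}\Bigl(\frac16+\frac19\Bigr)=\frac79,
\]
a contradiction.
\end{proof}

Call a list $z_1\ge\dots\ge z_m$ with $m\ge2$ \emph{narrow} if
$z_1\le2z_{m-1}$.  Folding interacts well with this notion.
\begin{itemize}
\item If a list is not narrow, the new rate $2z_{m-1}$ is less than $z_1$.  So
folding leaves the largest rate unchanged.
\item If a list with $m\ge3$ is narrow, the new rate $2z_{m-1}$ is the largest,
and all the others are at least half of it.  So the folded list is narrow too.
\end{itemize}
The following lemma is proved in the next section.

\begin{lemma}\label{lem:small}
A narrow list $Z$ with $\Phi(Z)\le7/9$ is schedulable if
\begin{enumerate}
\item[\textup{(i)}] it has seven rates, or
\item[\textup{(ii)}] it has six rates, the largest of which is $1/5$.
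\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fold $A$ until it first becomes narrow.  This happens at the latest when two
rates are left.  The resulting list $Z$ still has largest rate $1/a_1$.  By
Lemma~\ref{lem:fold}, $\Phi(Z)\le\D(A)\le7/9$, and it suffices to schedule $Z$.
Let $m$ be its length.

If $m\ge7$, go on folding until seven rates remain, and apply
Lemma~\ref{lem:small}(i).  If $m\le a_1$, use the round robin.  Since
$a_1\ge5$ by Lemma~\ref{lem:short}, the only other possibility is $m=6$ and
$a_1=5$, which is Lemma~\ref{lem:small}(ii).  Thus $A$ is schedulable, a
contradiction.
\end{proof}

\section{Scheduling Small Instances (Proof of Lemma~\ref{lem:small})}
\label{sec:small}

Suppose that $Z$ is not schedulable.  By Lemma~\ref{lem:two}, every division of
$Z$ into two groups with patterns has total cost greater than $1$.  We add up a
few of these inequalities to get $\Phi(Z)>7/9$.  In the tables, the first group
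always uses the round robin.  The second uses a round robin or one of the
patterns~\eqref{eq:patterns}, matched to its tasks in order.

\subsection*{Seven Tasks}

Let the rates be $a\ge b\ge c\ge d\ge e\ge f\ge g$.  Then $a\le2f\le2d$ and
$\Phi(Z)=a+b+c+d+e+f$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llllcc}
\toprule
first group & second group & its pattern & total cost & $\lambda$ & $\mu$\\
\midrule
$a,b$     & $c,d,e,f,g$ & $(5,5,5,5,5)$ & $2a+5c$          & 3 & 0\\
$a,b,c$   & $d,e,f,g$   & $(4,4,4,4)$   & $3a+4d$          & 6 & 6\\
$b,c,d,e$ & $a,f,g$     & $(2,4,4)$     & $4b+4f$          & 6 & 15\\
$c,d,e$   & $a,b,f,g$   & $(3,3,6,6)$   & $3c+6f$          & 0 & 16\\
$b,c$     & $a,d,e,f,g$ & $(3,6,6,6,6)$ & $2b+6d$          & 0 & 9\\
$c,d$     & $a,b,e,f,g$ & $(4,4,6,6,6)$ & $2c+\max(4a,6e)$ & 4 & 15\\
\bottomrule
\end{tabular}
\end{center}
If $6e\ge4a$, add the six costs with the weights $\lambda$, whose sum is $19$:
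\[
  19<24(a+b+d+e+f)+23c\le24\,\Phi(Z).
\]
If $6e<4a$, add them with the weights $\mu$, whose sum is $61$:
\[
  61<78(a+b+c+d+2f)\le78\,\Phi(Z).
\]
Both $19/24$ and $61/78$ exceed $7/9$.  This proves (i).

\subsection*{Six Tasks}

Let the rates be $1/5=a\ge b\ge c\ge d\ge e\ge f$.  Then $a\le2e$ and
$\Phi(Z)=a+b+c+d+e$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
\toprule
first group & second group & its pattern & total cost\\
\midrule
$a$     & $b,c,d,e,f$ & $(5,5,5,5,5)$ & $a+5b$\\
$a,b$   & $c,d,e,f$   & $(4,4,4,4)$   & $2a+4c$\\
$b,c,d$ & $a,e,f$     & $(2,4,4)$     & $3b+4e$\\
$c$     & $a,b,d,e,f$ & $(4,4,6,6,6)$ & $c+\max(4a,6d)$\\
\bottomrule
\end{tabular}
\end{center}
The first two rows give $b>4/25$ and $c>3/20$.  Since $c+4a\le1$, the last row
gives $c+6d>1$.  Therefore
\[
  \Phi(Z)=a+\frac{3b+4e}4+\frac b4+\frac{c+6d}6+\frac{5c}6
  >\frac15+\frac14+\frac1{25}+\frac16+\frac18=\frac{469}{600}>\frac79 .
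\]
This proves (ii), and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Instances with Long Periods}\label{sec:long}

For Theorem~\ref{thm:long} we round and fold the rates until only three values
are left, and then apply Lemma~\ref{lem:interleave} with $r=3$.  This may delay
a task by one more day than before, for which we reserve some room.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $q=2^{1/3}$ and choose $\sigma\in[0,1)$ uniformly at random.  Round every
rate of $A$ up to the nearest point of the grid
$\{q^{\sigma+j}:j\in\Zset\}$.  Call the resulting list $B$ and its largest rate
$u$.  Each rate is multiplied by $q^\theta$ for some $\theta$ that is uniform
in $[0,1)$.  The mean of this factor is
\[
  \kappa=\int_0^1q^\theta\,d\theta=\frac{3(2^{1/3}-1)}{\ln2}
  =1.12496\ldots<\frac98 .
\]
So the mean of $\D(B)+\frac53u$ is
$\kappa\bigl(\D(A)+\frac5{3a_1}\bigr)<1$.  Fix $\sigma$ such that
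$\D(B)+\frac53u<1$; in particular $u<1$.

Fold $B$ as long as it has two rates that are at most $u/2$.  Since $q^3=2$,
all rates remain on the grid, and none exceeds $u$.  If one rate at most $u/2$
is left at the end, raise it to $u/q^2$.  The resulting list $C$ has all its
rates in $\{u,u/q,u/q^2\}$, and it suffices to schedule $C$.

By Lemma~\ref{lem:fold}, the folded list has $\Phi\le\D(B)$ and density at most
$\D(B)+u/2$.  If a rate was raised, the first of these bounds gives
$\D(C)\le\D(B)+u/q^2$.  Otherwise the second applies.  As $1/q^2<2/3$, in both
cases
\[
  \D(C)\le\D(B)+\tfrac23u<1-u .
\]

For $g=1,2,3$, let $p_g$ be the number of tasks of $C$ with rate
$x_g=u/q^{g-1}$.  By the last inequality we can choose positive numbers
$X_g\ge p_gx_g/(1-u)$ with sum $1$.  Take $S_1,S_2,S_3$ from
Lemma~\ref{lem:interleave}, and let the $p_g$ tasks of rate $x_g$ take turns on
the days of $S_g$.  For such a task, $n\ge1$ consecutive gaps have total length
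less than
\[
  \frac{np_g}{X_g}+2\le\frac{n(1-u)}{x_g}+2\le\frac n{x_g}-n+2\le\frac n{x_g}+1,
\]
where we used $u\ge x_g$.  The length is an integer, so it is at most
$\lceil n/x_g\rceil$.  Hence $C$ is schedulable, and so is $A$.

The second statement follows from $\frac89-\frac5{90}=\frac56$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The constant $7/9=0.777\ldots$ is close to the most that Lemma~\ref{lem:two}
can give.  Consider $(3,4,5,N)$ with $N\ge8$, whose density tends to
$47/60=0.783\ldots$ as $N$ grows.  A single task of period $a$ costs at least
$1/a$, and a pair with shorter period $a$ costs at least $2/a$.  A triple whose
two shortest periods are $a\le b$ costs at least $\min(3/a,4/b)$, because a
pattern for three tasks that contains a $2$ has its other two periods at least
$4$.  The seven divisions of $(3,4,5,N)$ into two nonempty groups therefore
cost at least
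\[
  \tfrac13+\tfrac34,\quad\tfrac14+\tfrac45,\quad\tfrac15+1,\quad
  \tfrac1N+1,\quad\tfrac23+\tfrac25,\quad\tfrac23+\tfrac12,\quad
  \tfrac23+\tfrac12,
\]
and all of these exceed $1$.  Yet the instance is schedulable, by repeating the
sequence of tasks $1,2,3,1,4,2,1,3$ (see~\cite{Kaw26}).

Any proof of the bound $5/6$ along these lines must therefore bring in
schedules of another kind.  Whether few enough of them suffice for a proof by
hand remains open.

\end{document}
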